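\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\newcommand{\bM}{\mathbf{M}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Inversion of adjunction for normalized volume in arbitrary codimension}
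\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(X,B)$ be a complex log canonical pair and let $W$ be the minimal log canonical center through a closed point $x$. We show that, along any segment of klt boundaries ending at $B$, the normalized volume at $x$ vanishes to order exactly the codimension of $W$. The leading coefficient is the product of a contribution from the generic point of $W$ and the normalized volume of the generalized pair given by subadjunction. This answers a question of Li, Liu, and Xu, and sharpens the inequality they propose to an exact formula. As a consequence, their formula in codimension one extends to divisors which are not $\Q$-Cartier.
\end{abstract}

\section{Introduction}\label{sec:intro}

Adjunction and its inversion say that the singularities of a pair can be read on its log canonical centers. One would like the same to be true of the numerical invariants of singularities. For a center which is a $\Q$-Cartier divisor $D$, two such results are known. Li, Liu, and Xu showed that the normalized volume of $(X,\Delta+(1-\eps)D)$ vanishes to first order in $\eps$, with slope given by the normalized volume of $(D,\Diff_D(\Delta))$ \cite[Proposition 6.8]{LLX}. Taylor proved the parallel statement for the $F$-signature in characteristic $p$ \cite{Tay}. Both papers ask what happens at centers of higher codimension. Our main theorem answers this question for the normalized volume.

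For a klt pair $(X,\Gamma)$ and a point $x\in X$ of codimension $n$, not necessarily closed, write
\[
 \theta(x,X,\Gamma)=\frac{\nvol(x,X,\Gamma)}{n^n},
\]
so that $\theta=1$ at a smooth point with no boundary. If $W$ is a minimal log canonical center of a pair $(X,B)$, subadjunction gives a generalized pair $(W,B_W+\bM)$, for which $\theta$ is defined in the same way (see Section \ref{subsec:subadjunction}).

\begin{theorem}\label{thm:intro}
Let $(X,B)$ be a complex log canonical pair which is not klt at a closed point $x$. Let $W$ be the minimal log canonical center through $x$, with generic point $w$ and codimension $k$. Let $(X,\Gamma)$ be any klt pair, and set $\Gamma_\eps=(1-\eps)B+\eps\Gamma$. Then
\[
 \lim_{\eps\to0^+}\frac{\theta(x,X,\Gamma_\eps)}{\eps^k}
 =\left(\lim_{\eps\to0^+}\frac{\theta(w,X,\Gamma_\eps)}{\eps^k}\right)\cdot\theta(x,W,B_W+\bM).
\]
Both limits exist and are finite and positive.
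\end{theorem}

Thus, to leading order, the volume is that of a product of $W$ with a transversal slice. No smoothness or equisingularity along $W$ is assumed, and there may be infinitely many log canonical places over $W$. The factor coming from $w$ is an infimum over these places (Proposition \ref{prop:generic}). This gives the lower bound asked for in \cite[Question 6.10]{LLX}, together with its equality case.

\begin{corollary}\label{cor:LLX}
Let $(X,\Delta)$ be klt, let $D$ be an effective $\Q$-Cartier divisor through $x$, and let $c=\lct_x(X,\Delta;D)$. With $B=\Delta+cD$ and $W$, $w$, $k$ as above,
\[
 \lim_{\eps\to0^+}\frac{\theta(x,X,\Delta+(1-\eps)cD)}{\eps^k}\ \geq\ \theta(w,X,\Delta)\cdot\theta(x,W,B_W+\bM).
\]
Equality holds if and only if the valuation minimizing the normalized volume of $(X,\Delta)$ at $w$ is a log canonical place of $(X,B)$.
\end{corollary}

When $k=1$, Theorem \ref{thm:intro} recovers the formula of Li, Liu, and Xu. Since $B-\Gamma$ need not be effective, it also covers a plt pair $(X,\Delta+D)$ in which $D$ is not $\Q$-Cartier (Corollary \ref{cor:nonQCartier}). That case is recorded as open in \cite{Tay}.

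The difficulty in higher codimension is the lower bound. For a $\Q$-Cartier divisor one can degenerate to the normal cone. In general there are many degenerations, and their fibers over $W$ vary. We work instead with one valuation $v$ at a time. If $v$ has small normalized volume, then it is very large on the ideal of $W$, and Hensel's lemma embeds the function field of $W$ in the $v$-adic completion of the function field of $X$. We use this subfield as a field of coefficients, and we bound cancellation among the transversal directions by a Wronskian. Bounding orders of vanishing by differentiation is a classical method, familiar from Diophantine approximation and from \cite{EKL}. Taylor expansions with controlled Jacobian denominators were recently used to bound $F$-signatures in \cite{AA,LuoPol}. Normalized volumes at non-closed points are studied in \cite{Kim}.

All of our results are in characteristic zero. We do not treat the corresponding question for the $F$-signature, and we do not compare the two invariants under reduction modulo $p$.

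Section \ref{sec:background} collects the facts we need about normalized volume, and Section \ref{sec:adjunction} defines the volume of the center. Section \ref{sec:valuations} contains the estimates for valuations close to log canonical places. The main theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:complements} we deduce the corollaries, give examples, and return to the $F$-signature.

\section{Normalized Volume and Transversal Slices}\label{sec:background}

\subsection{Conventions}

We work over an uncountable algebraically closed field $\Bbbk$ of characteristic zero. A \emph{pair} $(X,\Gamma)$ is a normal variety with an effective $\Q$-divisor such that $K_X+\Gamma$ is $\Q$-Cartier. The parameter $\eps\in(0,1]$ is rational. Valuations are real valued and trivial on $\Bbbk$. We write $A_\Gamma(v)$ for the log discrepancy and $\mf a_t(v)=\{f:v(f)\geq t\}$ for the valuation ideals. A \emph{log canonical place} of $(X,B)$ is a quasi-monomial valuation with $A_B(v)=0$. The symbols $\ell$ and $e$ denote length and Hilbert--Samuel multiplicity.

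\subsection{Normalized Volume}

Let $v$ be a valuation centered at a closed point $x$ of an $n$-dimensional variety. By \cite{LM,Cut}, its volume satisfies
\begin{equation}\label{eq:vol}
 \vol(v)=\lim_{t\to\infty}\frac{n!\,\ell(\O_{X,x}/\mf a_t(v))}{t^n}=\lim_{t\to\infty}\frac{e(\mf a_t(v))}{t^n}.
\end{equation}

\begin{definition}
Let $(X,\Gamma)$ be klt and let $x\in X$ be a point of codimension $n$. The \emph{normalized volume} is
\[
 \nvol(x,X,\Gamma)=\inf_{\mf a}\ \lct_x(X,\Gamma;\mf a)^n\,e(\mf a),
\]
where $\mf a$ runs over the $\mf m_x$-primary ideals of $\O_{X,x}$.
\end{definition}

\begin{theorem}[{\cite{Li,Liu,Blum,Xu,XZ}}]\label{thm:minimizer}
If $x$ is a closed point, then $\nvol(x,X,\Gamma)$ is the minimum of $A_\Gamma(v)^n\vol(v)$ over the valuations centered at $x$ with $A_\Gamma(v)<\infty$. This minimum is positive. The minimizing valuation is quasi-monomial, and it is unique up to scaling.
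\end{theorem}

We also use the following consequence of the summation formula for multiplier ideals.

\begin{proposition}[{\cite{Tak,JM}}]\label{prop:sum}
If $(X,\Gamma)$ is klt and $\mf a,\mf b$ are nonzero ideals, then
\[
 \lct_x(X,\Gamma;\mf a+\mf b)\leq\lct_x(X,\Gamma;\mf a)+\lct_x(X,\Gamma;\mf b).
\]
\end{proposition}

\begin{proof}
The summation formula states that
$\mathcal J(\Gamma;(\mf a+\mf b)^t)=\sum_{t'+t''=t}\mathcal J(\Gamma;\mf a^{t'}\mf b^{t''})$.
If $t$ exceeds the sum of the two thresholds, every summand lies in $\mf m_x$.
\end{proof}

\subsection{The Generic Point of a Subvariety}\label{subsec:slice}

Let $X=\Spec R$, and let $W$ be a subvariety of dimension $d$ with ideal $P$, generic point $w$, and function field $K$. Choose $y_1,\dots,y_d\in R$ such that $R/P$ is a finite extension of $\Bbbk[y]$. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $K$. The \emph{transversal slice} is
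\[
 X_\Omega=\Spec\left(R\otimes_{\Bbbk[y]}\Omega\right).
\]
It is normal, and the map $R\to K\subseteq\Omega$ defines a closed point $\bar w$ on it. The group $G=\Aut(\Omega/K)$ acts on $X_\Omega$ and fixes $\bar w$. Log resolutions of pairs on $X$ base change to log resolutions on $X_\Omega$, with the same discrepancies. We use the same letters for boundaries on $X$ and their base changes.

\begin{lemma}\label{lem:descent}
Extension of ideals is a bijection from the $P$-primary ideals of $R$ to the $G$-invariant $\mf m_{\bar w}$-primary ideals. It preserves multiplicities and log canonical thresholds at $w$. If $(X,\Gamma)$ is klt, then the minimizing valuation at $\bar w$ is $G$-invariant, and
\[
 \nvol(w,X,\Gamma)=\nvol(\bar w,X_\Omega,\Gamma).
\]
\end{lemma}

\begin{proof}
The local ring of $R\otimes_{\Bbbk[y]}K$ at the image of $\bar w$ is essentially \'etale over $R_P$ and has the same residue field. So the two rings have the same ideals of finite colength. The fixed field of $G$ is $K$, so $G$-invariant subspaces descend from $\Omega$ to $K$. This proves the first two assertions, and gives the inequality $\geq$ between the volumes.

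The group $G$ preserves log discrepancies and lengths. By uniqueness, it fixes the minimizer $v$ normalized by $A_\Gamma(v)=1$. The ideals $\mf a_t(v)$ therefore descend. They have threshold at most $1/t$, so \eqref{eq:vol} gives the opposite inequality.
\end{proof}

By the minimizing valuation at $w$ we mean the one at $\bar w$.

\section{Adjunction}\label{sec:adjunction}

For the rest of the paper, $(X,B)$, $\Gamma$, $x$, and $W$ are as in Theorem \ref{thm:intro}. We put $n=\dim X$ and $d=n-k=\dim W$. The center $W$ is normal near $x$ \cite{Kaw97}. After shrinking $X$, we assume that $X=\Spec R$ and that every log canonical center contains $W$. We keep the notation of Section \ref{subsec:slice}. Note that
\[
 A_{\Gamma_\eps}(v)=(1-\eps)A_B(v)+\eps A_\Gamma(v).
\]

\subsection{Thresholds on the Minimal Center}

\begin{lemma}\label{lem:mu}
For a nonzero ideal $\mf a\subseteq R$, the number $\lct_x(X,B;\mf a)$ depends only on $\mf b=\mf a\O_W$. Denote it by $\mu(\mf b)$. Then the following hold.
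\begin{enumerate}
\item $\lct_x(X,\Gamma_\eps;\mf a)\to\mu(\mf b)$ as $\eps\to0$.
\item If $\mf b$ and $\mf b'$ are nonzero, then $\mu(\mf b)>0$ and $\mu(\mf b\mf b')^{-1}\leq\mu(\mf b)^{-1}+\mu(\mf b')^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Computing on a fixed log resolution shows that $\lct_x(X,\Gamma_\eps;\mf a)\to\lct_x(X,B;\mf a)$. Hence Proposition \ref{prop:sum} also holds for $(X,B)$. Since $W$ is a log canonical center, $\lct_x(X,B;P)=0$. Therefore $\lct_x(X,B;\mf a+P)=\lct_x(X,B;\mf a)$, which proves the first assertion and (1).

If $\mf a\not\subseteq P$, then every log canonical place has value zero on $\mf a$, so $\mu(\mf b)>0$. The number $\mu(\mf b)^{-1}$ is then the supremum of $v(\mf a)/A_B(v)$ over the remaining divisorial valuations whose center contains $x$. This gives (2).
\end{proof}

\subsection{Subadjunction}\label{subsec:subadjunction}

Subadjunction \cite{Kaw98,FH} equips $W$ with a generalized pair structure $(W,B_W+\bM)$, where $B_W$ is the discriminant part and $\bM$ is the moduli part. Let $H$ be an effective Cartier divisor not containing $W$. By \cite[Theorem 1.1]{FH}, the pair $(X,B+tH)$ is log canonical at $x$ if and only if $(W,B_W+tH|_W+\bM)$ is generalized log canonical at $x$. Taking general members of an ideal, we see that $\mu(\mf b)$ is the generalized log canonical threshold of $\mf b$. The proofs below use only the function $\mu$.

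\begin{definition}
If $d>0$, we set
\[
 \nvol(x,W,B_W+\bM)=\inf_{\mf b}\ \mu(\mf b)^d\,e(\mf b),
\]
where $\mf b$ runs over the $\mf m_x$-primary ideals of $\O_W$. We abbreviate this number to $\nvol_W$, and put $\theta(x,W,B_W+\bM)=\nvol_W/d^d$. If $d=0$, both numbers are $1$.
\end{definition}

If $(X,\Delta+D)$ is plt and $W=D$, this is the normalized volume of $(D,\Diff_D(\Delta))$, by \cite{Kwk}.

\begin{example}\label{ex:quadric}
Let $X=\{z_1z_2=z_3z_4\}\subseteq\A^4$, let $x$ be the origin, and let
\[
 B=(1-\delta)\dv(z_1)+\dv(z_2)
\]
with $0<\delta<1$ rational. The toric boundary of $X$ is $\dv(z_1)+\dv(z_2)$. So $(X,B)$ is log canonical, and its minimal center is the $z_1$-axis. We have $\mu((z_1))=\delta$, and hence $\theta(x,W,B_W+\bM)=\delta$.
\end{example}

\section{Valuations Near Log Canonical Places}\label{sec:valuations}

\subsection{Separating Scales}\label{subsec:scales}

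Fix a log resolution $\pi\colon Y\to X$ of $(X,B+\Gamma)$. Let $\Sigma$ be the reduced simple normal crossing divisor formed by the exceptional divisors and the strict transforms of the boundaries. Let $E_1,\dots,E_r$ be the components of $\Sigma$ with $A_B(E_i)=0$. A \emph{stratum} is a component $Z$ of $\bigcap_{i\in I}E_i$ for some $I\subseteq\{1,\dots,r\}$; we allow $I=\emptyset$ and $Z=Y$. The image $\pi(Z)$ always contains $W$.

Cover each stratum $Z$ by finitely many affine open sets $U\subseteq Y$, on which the $E_i$ with $i\in I$ have equations $z_i$ and $Z\cap U=\{z=0\}$. On each $U$ we fix the following.
\begin{enumerate}
\item A closed embedding in an affine space. This defines the degree of an element of $\O(U)$.
\item Finitely many vector fields generating $T_U(-\log\sum_{i\in I}E_i)$.
\item A tuple $y$ of elements of $R$ restricting to a transcendence basis on $\pi(Z)$. When $\pi(Z)=W$, we take the tuple of Section \ref{subsec:slice}.
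\item A tuple $q$ of elements of $\O(U)$ such that $(y,q,z)$ are \'etale coordinates at the generic point of $Z$.
\item An element $J_U\in\O(U)$ with $J_U|_Z\neq0$, such that the coordinate vector fields $\partial_{q_j}$ and $\partial_{z_i}$ become regular on $U$ after multiplication by $J_U$.
\end{enumerate}
An \emph{operator} is an expression $Q=\partial_z^\alpha\partial_q^\beta$, and its order is $|Q|=|\alpha|+|\beta|$. By the quotient rule, for $g\in\O(U)$,
\begin{equation}\label{eq:degree}
 J_U^{2|Q|}Qg\in\O(U)\qquad\text{and}\qquad\deg\bigl(J_U^{2|Q|}Qg\bigr)\leq\deg g+C|Q|.
\end{equation}
Here and below, $C$ denotes a positive constant that depends only on the fixed data and may change from line to line. It never depends on the valuation $v$ or on the parameter $\Lambda$ introduced next.

Let $v$ be a quasi-monomial valuation centered at $x$, and put
\[
 \lambda=A_B(v),\qquad\sigma=A_\Gamma(v).
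\]
We assume that $\lambda>0$, which is automatic when $d>0$. Fix $\Lambda\geq2$. At least one of the $r+1$ open intervals $(\Lambda^j\lambda,\Lambda^{j+1}\lambda)$ with $0\leq j\leq r$ contains none of the numbers $v(E_i)$. Take the first such $j$, and set
\[
 \rho=\Lambda^j\lambda,\qquad I=\{i:v(E_i)>\rho\},\qquad\gamma=(v(E_i))_{i\in I}.
\]
Let $Z$ be the stratum for $I$ which contains the center of $v$. We call it the \emph{stratum of $v$}, and we choose one of its charts $U$ containing the center.

For $\Theta=B$ or $\Theta=\Gamma$ we have
\[
 A_\Theta(v)=A_{Y,\Sigma}(v)+\sum_{F\subseteq\Sigma}A_\Theta(F)\,v(F),
\]
and all terms are nonnegative. It follows that
\begin{equation}\label{eq:scales}
 \lambda\leq\rho\leq\Lambda^r\lambda,\qquad
 \Lambda\rho\leq\gamma_i\leq C\sigma,\qquad
 \sum_{i\in I}\gamma_iA_\Gamma(E_i)\leq\sigma,\qquad
 A_{Y,\sum_{i\in I}E_i}(v)\leq C\rho.
\end{equation}
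The \emph{weight} of the operator $Q=\partial_z^\alpha\partial_q^\beta$ is $\gamma(Q)=\sum_i\gamma_i\alpha_i$.

\subsection{A Wronskian Inequality}

Differentiation lowers a valuation by at most its log discrepancy. We include the proof of this standard fact.

\begin{lemma}\label{lem:derivative}
Let $\partial$ be a regular vector field on $U$ tangent to $E_i$ for every $i\in I$. Then $v(\partial f)\geq v(f)-C\rho$ for all $f\in\Bbbk(X)$.
\end{lemma}

\begin{proof}
Write $E=\sum_{i\in I}E_i$. Choose a log smooth model $(U',\Sigma')\to U$ on which $v$ is monomial, with $\Sigma'$ containing the preimage of $E$. Let $j$ be the determinant of the pullback map $\Omega_U(\log E)\to\Omega_{U'}(\log\Sigma')$ at the center of $v$. Then $v(j)=A_{U,E}(v)\leq C\rho$.

By Cramer's rule, $j\partial$ is regular and tangent to $\Sigma'$ at the center. Such a vector field preserves monomial ideals. So it does not decrease $v$ on the local ring, nor, by the quotient rule, on the function field.
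\end{proof}

Let $\widehat F$ be the completion of $\Bbbk(X)$ with respect to $v$.

\begin{proposition}\label{prop:wronskian}
The operators extend continuously to $\widehat F$, and the following hold.
\begin{enumerate}
\item If $g\in\O(U)$ and $g|_Z\neq0$, then $v(g)\leq C\rho\deg g$.
\item Let $g_1,\dots,g_N\in\O(U)$, and let $Q_1,\dots,Q_N$ be operators with $\det(Q_ag_i)|_Z\neq0$. Let $g_i'=g_i+\sum_{j<i}c_{ij}g_j$, where the $c_{ij}\in\widehat F$ are killed by the vector fields $\partial_q$ and $\partial_z$. Then
\[
 \sum_iv(g_i')\leq\sum_a\gamma(Q_a)+C\rho\Bigl(\sum_i\deg g_i+\sum_a|Q_a|\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose a closed point of $U$ in the closure of the center of $v$. It lies on $Z$, and by B\'ezout's theorem $g|_Z$ vanishes there to order at most $C\deg g$. Our fixed vector fields generate the tangent bundle of $Z\cap U$. So applying at most $C\deg g$ of them to $g$ produces a unit at this point. A unit has value zero, and (1) follows from Lemma \ref{lem:derivative}.

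In particular $v(J_U)\leq C\rho$. Applying Lemma \ref{lem:derivative} to $J_U\partial_{q_j}$ and $J_Uz_i\partial_{z_i}$, we obtain
\[
 v(Qf)\geq v(f)-\gamma(Q)-C\rho|Q|.
\]
Hence the operators extend to $\widehat F$, where the same inequality holds.

For (2), column operations give $\det(Q_ag_i')=\det(Q_ag_i)$. Expanding the left side shows that its value is at least
\[
 \sum_iv(g'_i)-\sum_a\bigl(\gamma(Q_a)+C\rho|Q_a|\bigr).
\]
By \eqref{eq:degree} and (1), the value of the right side is at most $C\rho(\sum_i\deg g_i+\sum_a|Q_a|)$.
\end{proof}

The case $N=1$ already shows that valuations whose stratum does not map onto $W$ can be ignored.

\begin{corollary}\label{cor:crude}
Let $k'$ be the codimension of $\pi(Z)$. There is a constant $c_\Lambda>0$, independent of $v$, such that for all $\eps\leq1/2$,
\[
 A_{\Gamma_\eps}(v)^n\vol(v)\geq c_\Lambda\eps^{k'}.
\]
\end{corollary}

\begin{proof}
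The graded ring of $R$ with respect to $\ord_Z$ has transcendence degree $n$. So we can fix $f_1,\dots,f_{k'}\in R$ whose initial forms, together with those of the $n-k'$ functions $y$, are algebraically independent.

Let $g$ be a nonzero polynomial in $(y,f)$ of degree at most $a$ in $y$ and at most $b$ in $f$. Then $\ord_Z(g)\leq Cb$, so $(\partial_z^\alpha g)|_Z\neq0$ for some $|\alpha|\leq Cb$. By Proposition \ref{prop:wronskian} and \eqref{eq:scales},
\[
 v(g)\leq C\bigl(\rho a+(\rho+\sigma)b\bigr).
\]
Take $a=\lfloor m/3C\rho\rfloor$ and $b=\lfloor m/3C(\rho+\sigma)\rfloor$. Then the space of these polynomials injects into $R/\mf a_m(v)$. Letting $m\to\infty$ gives
\[
 \vol(v)\geq C^{-1}\rho^{k'-n}(\rho+\sigma)^{-k'}.
\]
Finally, $\rho\leq\Lambda^r\lambda$, while $A_{\Gamma_\eps}(v)$ is at least $\lambda/2$ and at least $\eps(\lambda+\sigma)$.
\end{proof}

\begin{corollary}\label{cor:point}
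Suppose that $d=0$ and $\pi(Z)=\{x\}$. Let $v'$ be the monomial valuation along $Z$ with weights $\gamma$. Then $v'$ is a log canonical place of $(X,B)$, and
\[
 A_\Gamma(v')\leq\sigma,\qquad\vol(v')\leq(1+C/\Lambda)^n\vol(v).
\]
\end{corollary}

\begin{proof}
Only the last inequality needs proof. Given $t$, let $l=\lceil t/\Lambda\rho\rceil$. Since $v'(\mf m_x)\geq\Lambda\rho$, we can choose a basis of $R/\mf a_t(v')$ among the monomials of degree at most $l$ in fixed generators of $R$.

Let $g\neq0$ lie in their span. Then $v'(g)<t$. So $(Qg)|_Z\neq0$ for some $Q=\partial_z^\alpha$ with $\gamma(Q)<t$, and necessarily $|Q|\leq l$. Proposition \ref{prop:wronskian} gives $v(g)<t+C\rho l$. Thus
\[
 \ell(R/\mf a_t(v'))\leq\ell(R/\mf a_{t+C\rho l}(v)),
\]
and we let $t\to\infty$.
\end{proof}

\subsection{A Coefficient Field}\label{subsec:coefficient}

In this subsection we assume that $d>0$, that $\pi(Z)=W$, and that $\Lambda$ is larger than a suitable constant. Every element of $P$ lies in $(z)\O(U)$, so
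\[
 v(P)\geq\Lambda\rho.
\]
A bar over an element of $R$ denotes its image in $R/P$. Fix $\xi\in R$ such that $\bar\xi$ generates $K$ over $\Bbbk(y)$. Let $\varphi\in\Bbbk[y][T]$ be the monic minimal polynomial of $\bar\xi$, and put $J=\varphi'(\xi)\in R$. Then $\varphi(\xi)\in P$ and $J\notin P$. Since $R/P$ is integral over $\Bbbk[y]$, we have the classical inclusion $\bar J\cdot(R/P)\subseteq\Bbbk[y][\bar\xi]$. By Proposition \ref{prop:wronskian}(1), $v(J)\leq C\rho$.

\begin{lemma}\label{lem:hensel}
There is an embedding $\iota\colon K\to\widehat F$ over $\Bbbk(y)$ with the following properties.
\begin{enumerate}
\item The valuation $u=v\circ\iota$ is centered at $x\in W$, and $u(\bar J)=v(J)$.
\item For every $l\geq1$ and $h\in R/P$, there is $\tilde h\in R$ with image $\bar J^{2l+1}h$ in $R/P$ such that
\[
 v\bigl(J^{2l}\iota(\bar Jh)-\tilde h\bigr)\geq l\Lambda\rho/2.
\]
\item The vector fields $\partial_q$ and $\partial_z$ kill $\iota(K)$.
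\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega=\varphi(\xi)/J^2$. As $\Lambda$ is large, $v(\omega)\geq\Lambda\rho/2>v(J)$. We can write
\[
 \varphi(\xi+J\psi)=J^2\bigl(\omega+\psi+\psi^2S(\psi)\bigr)
\]
for a polynomial $S$ over $R$. The equation $\omega+\psi+\psi^2S(\psi)=0$ is solved by a power series $\psi$ in $\omega$ with coefficients in $R$ and no constant term. This series converges in $\widehat F$. Define $\iota$ by $\iota(\bar\xi)=\xi+J\psi$. Then (3) holds, because $\iota(K)$ is algebraic over $\Bbbk(y)$.

Given $h\in R/P$, write $\bar Jh=p(y,\bar\xi)$ for a polynomial $p$. Then $\iota(\bar Jh)=\sum_{i\geq0}c_i\omega^i$, with $c_i\in R$ and $c_0=p(y,\xi)$. The element
\[
 \tilde h=\sum_{i<l}c_i\,\varphi(\xi)^iJ^{2(l-i)}
\]
satisfies (2).

If $f\in R$ lifts $h$, then $Jf-c_0\in P$, so $v(\iota(\bar Jh)-Jf)\geq\Lambda\rho/2$. Taking $f=1$ gives $v(\iota(\bar J)-J)\geq\Lambda\rho/2$, and so $u(\bar J)=v(J)$. Together these give $v(\iota(h)-f)\geq\Lambda\rho/2-v(J)>0$. Hence $u(h)\geq0$, with strict inequality exactly when $v(f)>0$. This proves (1).
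\end{proof}

The next lemma bounds the normalized volume of $W$ in terms of $u$.

\begin{lemma}\label{lem:base}
We have $\lambda^d\vol(u)\geq(1-C/\Lambda)^d\,\nvol_W$.
\end{lemma}

\begin{proof}
Let $l=\lceil2m/\Lambda\rho\rceil$. If $h\in\mf a_m(u)$, then $\tilde h\in\mf a_m(v)$ by Lemma \ref{lem:hensel}(2). Thus
\[
 \bar J^{2l+1}\mf a_m(u)\subseteq\mf a_m(v)\O_W.
\]
Since $\lct_x(X,B;\mf a_m(v))\leq\lambda/m$, Lemma \ref{lem:mu} gives
\[
 \frac m\lambda\leq\frac{2l+1}{\mu((\bar J))}+\frac1{\mu(\mf a_m(u))}.
\]
Now $l\leq2m/\Lambda\lambda+1$. So $\limsup_m m\,\mu(\mf a_m(u))\leq\lambda/(1-C/\Lambda)$, and we conclude by \eqref{eq:vol}.
\end{proof}

We turn to the transversal directions. Embed $\Bbbk(Z)$ in $\Omega$ over $K$. The map $\O(U)\to\Bbbk(Z)\subseteq\Omega$ defines a closed point $\zeta\in U_\Omega$ lying over $\bar w$. The functions $z$ and $q-q(\zeta)$ are local coordinates at $\zeta$. For $g\in R$ and an operator $Q$, the value $(Qg)(\zeta)\in\Omega$ is the image of $(Qg)|_Z$.

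Let $Z_\zeta$ be the component of $(Z\cap U)_\Omega$ through $\zeta$, and let $\bar v$ be the monomial valuation along $Z_\zeta$ with weights $\gamma$. It is centered at $\bar w$, and \eqref{eq:scales} gives
\begin{equation}\label{eq:vbar}
 A_B(\bar v)=0,\qquad A_\Gamma(\bar v)\leq\sigma.
\end{equation}
Let $N(t)$ be the colength of $\mf a_t(\bar v)$. Define $s_1\leq s_2\leq\cdots$ by $N(t)=\#\{i:s_i<t\}$.

\begin{lemma}\label{lem:basis}
Let $m>0$ and $l=\lceil2m/\Lambda\rho\rceil$. There are $g_1,\dots,g_{N(m)}\in R$ of degree at most $Cl$ with the following property. For every $t\leq m$, there are operators $Q_1,\dots,Q_{N(t)}$ of order at most $Cl$ such that $\gamma(Q_a)\leq s_a$ and
\[
 \det(Q_ag_i)_{a,i\leq N(t)}\big|_Z\neq0.
\]
\end{lemma}

\begin{proof}
We have $\mf m_{\bar w}^l\subseteq\mf a_m(\bar v)$. So the monomials of degree at most $l$ in fixed generators of $R$ span the quotient by $\mf a_m(\bar v)$ over $\Omega$. Choose the $g_i$ successively among these monomials, so that the first $N(t)$ of them form a basis modulo $\mf a_t(\bar v)$ for every $t\leq m$.

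Fix $t$, and let $V$ be the $\Omega$-span of $g_1,\dots,g_{N(t)}$. Suppose that $f\in V$ and $\bar v(f)<t'\leq t$. Then $\partial_z^\alpha f$ is not identically zero on $Z_\zeta$ for some $\alpha$ of weight less than $t'$, and $|\alpha|\leq l$. By \eqref{eq:degree} and B\'ezout's theorem, its restriction to $Z_\zeta$ vanishes at $\zeta$ to order at most $Cl$. Hence $(Qf)(\zeta)\neq0$ for an operator $Q$ with $\gamma(Q)<t'$ and $|Q|\leq Cl$.

It follows that the functionals $f\mapsto(Qf)(\zeta)$ with $\gamma(Q)<t'$ and $|Q|\leq Cl$ have common kernel $V\cap\mf a_{t'}(\bar v)$. They therefore span a subspace of $V^*$ of dimension $N(t')$. Choose a basis of $V^*$ among these functionals, in order of increasing weight. The corresponding operators have the required properties.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The upper bound uses the following multiplicity estimate.

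\begin{lemma}\label{lem:multiplicity}
Suppose that $d>0$. Let $\mf g$ be a $P$-primary ideal and $\mf a$ an $\mf m_x$-primary ideal of $R$. Then, as $i\to\infty$,
\[
 e(\mf g+\mf a^i)\leq i^d\,e(\mf gR_P)\,e(\mf a\O_W)+O(i^{d-1}).
\]
\end{lemma}

\begin{proof}
Localize at $x$. General elements $f_1,\dots,f_k\in\mf g$ generate an ideal of height $k$ and a reduction of $\mf gR_P$. Choose $c\in\mf g$ outside the minimal primes $P'\neq P$ of $(f)$. General elements $h_1,\dots,h_d\in\mf a$ generate a reduction of $\mf a\O_W$, and $c,h_2,\dots,h_d$ is a system of parameters on each $R/P'$.

The elements $f_1,\dots,f_k,\ h_1^i+c,\ h_2^i,\dots,h_d^i$ lie in $\mf g+\mf a^i$. We compute their multiplicity by the associativity formula \cite{Lech}. The prime $P$ contributes $i^de(\mf gR_P)e(\mf a\O_W)$. For large $i$ we have $(h_1^i+c,h_2,\dots,h_d)=(c,h_2,\dots,h_d)$ on $R/P'$, so each $P'$ contributes a constant times $i^{d-1}$.
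\end{proof}

The lower bound rests on the next proposition. It says that $v$ has almost as much volume as a product of $\bar v$ and $u$.

\begin{proposition}\label{prop:product}
In the situation of Section \ref{subsec:coefficient},
\[
 \vol(v)\geq(1-C/\Lambda)^n\vol(\bar v)\vol(u).
\]
\end{proposition}

\begin{proof}
Fix $m$, take $l$ and the $g_i$ from Lemma \ref{lem:basis}, and write $N=N(m)$. Define
\[
 t_i=\sup\Bigl\{v\Bigl(g_i+\sum_{j<i}\iota(c_j)g_j\Bigr):c_j\in K\Bigr\}.
\]
By Lemma \ref{lem:hensel}(3), Proposition \ref{prop:wronskian} applies to these combinations. Together with Lemma \ref{lem:basis}, it gives
\begin{equation}\label{eq:majorize}
 \sum_{i\leq N(t)}t_i\leq\sum_{i\leq N(t)}s_i'\quad\text{for all }t\leq m,\qquad\text{where }s_i'=s_i+C\rho l.
\end{equation}

By Lemma \ref{lem:hensel}(2), the class of $\tilde h$ modulo $\mf a_m(v)$ is determined by $J^{2l}\iota(\bar Jh)$. We thus have a $\Bbbk$-linear map
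\[
 (R/P)^{\oplus N}\longrightarrow R/\mf a_m(v),\qquad(h_i)\longmapsto\sum_i\tilde h_ig_i.
\]
Suppose that $(h_1,\dots,h_i,0,\dots,0)$ is in its kernel, with $h_i\neq0$. Then
\[
 m\leq v\Bigl(J^{2l}\iota(\bar J)\sum_{j\leq i}\iota(h_j)g_j\Bigr)\leq(2l+1)v(J)+u(h_i)+t_i.
\]
Filtering the source by the position of the last nonzero entry, we get
\[
 \ell(R/\mf a_m(v))\geq\sum_{i\leq N}\ell\bigl(\O_W/\mf a_{m-(2l+1)v(J)-t_i}(u)\bigr).
\]

Given $\delta>0$, there is $T_0\geq0$ such that
\[
 \ell(\O_W/\mf a_T(u))\geq(1-\delta)\frac{\vol(u)}{d!}(T-T_0)_+^d
\]
for all real $T$. Put $m_1=m-(2l+1)v(J)-T_0$. The function $\chi(t)=(m_1-t)_+^d$ is convex and nonincreasing. Let $-c_i$ be its right derivative at $s_i'$. Then
\[
 \sum_{i\leq N}\chi(t_i)\geq\sum_{i\leq N}\chi(s_i')-\sum_{i\leq N}c_i(t_i-s_i').
\]
The $c_i$ are nonnegative and nonincreasing, and they drop only after indices of the form $N(t)$. Summation by parts and \eqref{eq:majorize} show that the last sum is at most zero. With $m_2=m_1-C\rho l$, we conclude that
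\[
 \ell(R/\mf a_m(v))\geq(1-\delta)\frac{\vol(u)}{d!}\sum_i(m_2-s_i)_+^d.
\]

Now let $m\to\infty$. We have $m_2\geq(1-C/\Lambda)m-O(1)$. Since $N(t)\sim\vol(\bar v)t^k/k!$,
\[
 \sum_i(m_2-s_i)_+^d=\int_0^{m_2}d\,(m_2-t)^{d-1}N(t)\,dt\sim\frac{d!}{n!}\vol(\bar v)\,m_2^n.
\]
The proposition follows, as $\delta$ is arbitrary.
\end{proof}

We next identify the contribution of the generic point. Define
\[
 \tau=\inf\bigl\{A_\Gamma(v)^k\vol(v):v\text{ is a log canonical place of }(X_\Omega,B)\text{ centered at }\bar w\bigr\}.
\]
This number is finite, because $\bar w$ is a log canonical center. It is at least $\nvol(w,X,\Gamma)>0$.

\begin{proposition}\label{prop:generic}
We have $\nvol(w,X,\Gamma_\eps)\leq\eps^k\tau$ for all $\eps$, and
\[
 \lim_{\eps\to0^+}\frac{\nvol(w,X,\Gamma_\eps)}{\eps^k}=\tau.
\]
Moreover, the infimum defining $\tau$ is unchanged if it is taken over $G$-invariant valuations.
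\end{proposition}

\begin{proof}
The inequality follows from Lemma \ref{lem:descent}, since $A_{\Gamma_\eps}=\eps A_\Gamma$ on log canonical places.

We apply Section \ref{sec:valuations} to the $k$-dimensional germ $\bar w\in(X_\Omega,B)$, whose minimal center is the point $\bar w$. We use the resolution $Y_\Omega$. Fix $\Lambda$, and let $v_\eps$ be the minimizer for $\Gamma_\eps$. It is $G$-invariant by Lemma \ref{lem:descent}.

If $A_B(v_\eps)=0$, put $v'=v_\eps$. Otherwise, Corollary \ref{cor:crude} and the bound $\eps^k\tau$ show that the stratum of $v_\eps$ maps to $\bar w$ once $\eps$ is small. In that case let $v'$ be the valuation of Corollary \ref{cor:point}. It is determined by $v_\eps$, $\Lambda$, and $Y_\Omega$, so it is also $G$-invariant. In both cases,
\[
 \tau\geq\frac{\nvol(w,X,\Gamma_\eps)}{\eps^k}\geq A_\Gamma(v_\eps)^k\vol(v_\eps)\geq\frac{A_\Gamma(v')^k\vol(v')}{(1+C/\Lambda)^k}\geq\frac\tau{(1+C/\Lambda)^k}.
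\]
Both remaining assertions follow by taking $\Lambda$ large.
\end{proof}

In view of Proposition \ref{prop:generic}, Theorem \ref{thm:intro} is equivalent to the following statement.

\begin{theorem}\label{thm:main}
We have $\nvol_W>0$ and
\[
 \lim_{\eps\to0^+}\frac{\nvol(x,X,\Gamma_\eps)}{\eps^k}=\frac{n^n}{k^kd^d}\,\tau\cdot\nvol_W.
\]
\end{theorem}

\begin{proof}
For $d=0$, with the convention $0^0=1$, this is Proposition \ref{prop:generic}. Assume that $d>0$.

We begin with the lower bound. Fix a large $\Lambda$, and let $v$ be a quasi-monomial valuation centered at $x$. If its stratum does not map onto $W$, then $A_{\Gamma_\eps}(v)^n\vol(v)\geq c_\Lambda\eps^{k-1}$ by Corollary \ref{cor:crude}. Otherwise, Proposition \ref{prop:product}, Lemma \ref{lem:base}, and \eqref{eq:vbar} give
\[
 \vol(v)\geq(1-C/\Lambda)^{n+d}\,\frac\tau{\sigma^k}\cdot\frac{\nvol_W}{\lambda^d}.
\]
The inequality of arithmetic and geometric means gives
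\[
 A_{\Gamma_\eps}(v)^n=\bigl((1-\eps)\lambda+\eps\sigma\bigr)^n\geq\frac{n^n}{k^kd^d}(1-\eps)^d\lambda^d\eps^k\sigma^k.
\]
Multiply these inequalities and take the infimum over $v$. Letting $\eps\to0$ and then $\Lambda\to\infty$, we obtain
\[
 \liminf_{\eps\to0^+}\frac{\nvol(x,X,\Gamma_\eps)}{\eps^k}\geq\frac{n^n}{k^kd^d}\,\tau\cdot\nvol_W.
\]

For the upper bound, let $v'$ be a $G$-invariant log canonical place centered at $\bar w$, and put $\sigma'=A_\Gamma(v')$. Fix $j\geq1$. By Lemma \ref{lem:descent}, the ideal $\mf a_j(v')$ descends to a $P$-primary ideal $\mf g\subseteq R$. Since $x\in W$,
\[
 \lct_x(X,\Gamma_\eps;\mf g)\leq\lct_w(X,\Gamma_\eps;\mf g)\leq\eps\sigma'/j.
\]
Let $\mf b$ be an $\mf m_x$-primary ideal of $\O_W$, with preimage $\mf a\subseteq R$. By Proposition \ref{prop:sum}, for every $i\geq1$,
\begin{equation}\label{eq:upper}
 \nvol(x,X,\Gamma_\eps)\leq\left(\frac{\eps\sigma'}j+\frac{\lct_x(X,\Gamma_\eps;\mf a)}i\right)^ne(\mf g+\mf a^i).
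\end{equation}
Take $i=\lceil jk\mu(\mf b)/(d\eps\sigma')\rceil$, which tends to infinity as $\eps\to0$. By Lemma \ref{lem:mu}(1), the expression in parentheses is asymptotic to $(n/k)\,\eps\sigma'/j$. Lemma \ref{lem:multiplicity} then gives
\[
 \limsup_{\eps\to0^+}\frac{\nvol(x,X,\Gamma_\eps)}{\eps^k}\leq\frac{n^n}{k^kd^d}\cdot\frac{\sigma'^k\,e(\mf gR_P)}{j^k}\cdot\mu(\mf b)^de(\mf b).
\]
As $j\to\infty$, the middle factor tends to $A_\Gamma(v')^k\vol(v')$. Now take the infimum over $\mf b$, and over $v'$ using Proposition \ref{prop:generic}. This proves the formula.

Finally, the image of every stratum has codimension at most $k$. So Corollary \ref{cor:crude} with $\Lambda=2$ shows that the limit is positive, and hence $\nvol_W>0$.
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{The Question of Li, Liu, and Xu}

\begin{proof}[Proof of Corollary \ref{cor:LLX}]
Apply Theorem \ref{thm:main} with $\Gamma=\Delta$. The inequality to be proved becomes $\tau\geq\nvol(w,X,\Delta)$, which we noted above. If the minimizer for $\Delta$ is a log canonical place, equality holds by the definition of $\tau$.

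Conversely, suppose that $\tau=\nvol(w,X,\Delta)$. Let $v$ be the minimizer for $\Gamma_{1/2}$ at $\bar w$. By Proposition \ref{prop:generic},
\[
 \bigl(A_B(v)+A_\Delta(v)\bigr)^k\vol(v)\leq\tau=\nvol(w,X,\Delta)\leq A_\Delta(v)^k\vol(v).
\]
Hence $A_B(v)=0$, and $v$ is the minimizer for $\Delta$.
\end{proof}

\begin{example}
The inequality can be strict. Let $X=\A^n$, $\Delta=0$, and $D=\{z_1^2=z_2^3\}$, so that $c=5/6$ and $k=2$. Up to scaling, the only log canonical place at $w$ is the monomial valuation with weights $(3,2)$. Thus $\tau=25/6$, whereas $\nvol(w,X,0)=4$.
\end{example}

In codimension one, Taylor's formula implies that the $F$-signature of $(X,\Delta)$ is at least that of $(D,\Diff_D(\Delta))$ \cite{Tay}. One might hope for a similar statement here, namely that Corollary \ref{cor:LLX} holds without passing to the limit. This fails in codimension two.

\begin{example}
In Example \ref{ex:quadric}, take $\Delta=(1-\delta)\dv(z_1)$ and $D=\dv(z_2)$. Then
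\[
 \theta(w,X,\Delta)\cdot\theta(x,W,B_W+\bM)=\delta.
\]
The minimal center of $(X,\dv(z_1))$ is the $z_2$-axis, which has codimension two. Applying Theorem \ref{thm:intro} to this pair gives $\theta(x,X,\Delta)=O(\delta^2)$. So for small $\delta$, the number $\theta(x,X,\Delta)$ is smaller than the product above.
\end{example}

\subsection{Divisors Which Are Not $\Q$-Cartier}

If $\Theta$ is an effective $\Q$-divisor and $K_X+\Theta$ is not necessarily $\Q$-Cartier, we define
\[
 \theta(x,X,\Theta)=\sup\{\theta(x,X,\Theta'):\Theta'\geq\Theta\text{ and }(X,\Theta')\text{ is klt near }x\}.
\]
This agrees with the earlier definition when $(X,\Theta)$ is a klt pair.

\begin{corollary}\label{cor:nonQCartier}
Let $(X,\Delta+D)$ be a plt pair of dimension at least two, where $\lfloor\Delta\rfloor=0$ and $D$ is a prime divisor through $x$, not necessarily $\Q$-Cartier. Then
\[
 \lim_{\eps\to0^+}\frac{\theta(x,X,\Delta+(1-\eps)D)}\eps=\theta(x,D,\Diff_D(\Delta)).
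\]
\end{corollary}

\begin{proof}
Put $B=\Delta+D$, so that $W=D$ and $k=1$. As $X$ is affine, there is an effective divisor $D'\sim D$ which does not contain $D$. The pair $(X,\Gamma)$ with $\Gamma=B+\delta(D'-D)$ is klt for small rational $\delta>0$. We have
\[
 \Gamma_{\eps/\delta}=\Delta+(1-\eps)D+\eps D'\qquad\text{and}\qquad\theta(w,X,\Gamma_{\eps/\delta})=\eps.
\]
So Theorem \ref{thm:intro} gives the lower bound.

For the upper bound, let $\Theta'\geq\Delta+(1-\eps)D$ be a klt boundary. Then $\lct_x(X,\Theta';P)\leq\eps$. Fix $0\neq h\in P$. Since $\Theta'+\eps\dv(h)\geq B$, we have $A_{\Theta'}(v)\leq A_B(v)+\eps v(h)$ for every divisorial valuation $v$.

Let $\mf a$ and $\mf b$ be as in \eqref{eq:upper}, and apply this inequality to a valuation computing $\lct_x(X,B;\mf a)$. We get $\lct_x(X,\Theta';\mf a)\leq\mu(\mf b)+O(\eps)$, uniformly in $\Theta'$. The argument following \eqref{eq:upper}, with $\mf g=P$ and $\sigma'=j=1$, now bounds $\nvol(x,X,\Theta')$ uniformly and gives the result.
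\end{proof}

\subsection{Normalized Volume and $F$-Signature}

The $F$-signatures of the reductions modulo $p$ of a klt singularity are now known to be bounded away from zero \cite{AA,LuoPol}, and they are expected to be closely related to the normalized volume \cite{LLX,Tay,XZ26}. Theorem \ref{thm:intro} suggests a further test of this expectation. The boundary $\Gamma_\eps$ has strongly $F$-regular reductions for large $p$, even when the reductions of $(X,B)$ are not $F$-pure. So one can let $p$ tend to infinity before $\eps$ tends to zero.

\begin{question}
Let $s_p(x,\eps)$ and $s_p(w,\eps)$ be the $F$-signatures at $x$ and $w$ of a reduction of $(X,\Gamma_\eps)$ modulo $p$. Does
\[
 \lim_{\eps\to0^+}\ \liminf_{p\to\infty}\ \frac{s_p(x,\eps)}{s_p(w,\eps)}
\]
exist, and does it depend only on the generalized pair $(W,B_W+\bM)$ at $x$?
\end{question}

\end{document}
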